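\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ot}{\hat\theta}

\title{The quantum spectrum of the Hecke correspondence}
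\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sink and Tevelev conjectured that the semiorthogonal decompositions coming from two extremal contractions of a Fano variety are related by the braid traced out by the eigenvalues of quantum multiplication by the first Chern class. We prove this in every genus $g\ge2$ for the Hecke correspondence, the Fano variety of dimension $3g-2$ that joins the moduli spaces of rank $2$ bundles with odd and with trivial determinant. We give a closed formula for its quantum spectrum on all of $H^2$. The resulting braid on $4g-2$ strands carries two copies of the BGMN decomposition to decompositions of two quasi-BPS categories, one of which is the noncommutative resolution of $\mc SU_C(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $C$ of genus $g\ge2$ over $\CC$ and a point $p\in C$. Let $N$ be the moduli space of stable rank $2$ bundles with determinant $\cO_C(p)$, and let $\mc SU_C(2)$ be the moduli space of semistable rank $2$ bundles with trivial determinant. The \emph{Hecke correspondence} $P$ parameterizes a bundle $E\in N$ together with a subsheaf $F\subset E$ such that $E/F\cong\cO_p$ \cite{NR}. It is a smooth Fano variety of dimension $3g-2$ and Picard rank $2$. Its extremal contractions
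\[
\mc SU_C(2)\xleftarrow{\ \sigma\ }P\xrightarrow{\ \pi\ }N
\]
remember $F$ and $E$, respectively. Each gives a semiorthogonal decomposition:
\begin{equation}\label{eq:two}
\langle\pi^*D^b(N),\ \pi^*D^b(N)\otimes\cO_\pi(1)\rangle=D^b(P)=\langle\BB_m,\BB_{m+1}\rangle .
\end{equation}
The first is Orlov's decomposition of a $\PP^1$-bundle. The second is due to Sink and Tevelev \cite{ST}. In it, $\BB_m$ is the quasi-BPS category of weight $m$ of P\u adurariu and Toda \cite{PT}, which for even $m$ is a noncommutative resolution of $\mc SU_C(2)$.

Sink and Tevelev refined both sides of \eqref{eq:two} into derived categories of symmetric powers of $C$ and related the refinements by an explicit mutation. They also proposed that mutations of this kind come from quantum cohomology.

\begin{cnj}[Two-Ray Game Conjecture, {\cite[Conjectures 1.2 and 1.3]{ST}}]\label{cnj}
Let $X$ be a smooth Fano variety with two extremal contractions. Move the parameter of small quantum cohomology through the ample cone from one wall to the other, adding a small $B$-field. Near each wall, the eigenvalues of $c_1(X)\star$ gather into groups that reflect the contraction. The braid traced out by the eigenvalues mutates a semiorthogonal decomposition of $D^b(X)$ compatible with the first contraction into one compatible with the second.
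\end{cnj}

As suggested in \cite{ST}, a singular target is replaced by its noncommutative resolution. Our main result is the following.

\begin{thm}\label{thm:main}
Conjecture~\ref{cnj} holds for the Hecke correspondence of every curve of genus $g\ge2$. More precisely, let $q_f$ and $q_e$ be the quantum parameters of the primitive curve classes contracted by $\pi$ and $\sigma$.
\begin{enumerate}
\item[(a)] The eigenvalues of $c_1(P)\star$ are the numbers
\[
2a^2+8(g-1-k)\,ab+2b^2,\qquad 0\le k\le g-1,\quad a^4=q_f,\quad b^2=(-1)^kq_e .
\]
For general parameters there are $4g-2$ of them, and those of type $k$ have multiplicity $\dim H^*(\Sym^kC)$.
\item[(b)] Their monodromy braid mutates a refinement of the left side of \eqref{eq:two} into a refinement of the right side. Every strand of type $k$ carries a block equivalent to $D^b(\Sym^kC)$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:spectrum} and~\ref{thm:braid} are the detailed statements.

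The conjecture belongs to the circle of ideas of Dubrovin and Kontsevich that relates quantum spectra to semiorthogonal decompositions; see \cite{HL} for a general formulation. The evidence for the description of the braid in \cite{ST} consists of two examples: Iritani's computation for the blow-up of $\PP^4$ along a line \cite{Ir1}, and a threefold attached to a curve of genus $2$. For $N$ itself, the spectrum was found by Mu\~noz \cite{Mu}. Belmans, Galkin and Mukhopadhyay \cite{BGM} matched it with the decomposition of $D^b(N)$ that was later constructed in \cite{TT,Te}. Since $N$ has Picard rank one, its eigenvalues only rotate and rescale as the parameter varies. Theorem~\ref{thm:main} verifies the conjecture for a family of moduli spaces of unbounded dimension in which the eigenvalues braid nontrivially.

We do not prove the conjecture in general. In particular, we do not treat the two-ray games on spaces of stable pairs in \cite{Te,ST}, nor bundles of higher rank, for which partial decompositions are given in \cite{Xu}.

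The only curves that we count on $P$ have anticanonical degree at most two. At the wall of $\pi$, the theorems of Mu\~noz and of Iritani and Koto \cite{IK} give the leading terms of the eigenvalues. The atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} show that the eigenvalues do not split further. At the wall of $\sigma$, we regard quantum multiplication as an element of a convolution algebra, as in \cite{BMO}, and apply the decomposition theorem. Finally, the spectrum of quantum cohomology is Lagrangian \cite{GK}. We show that only one Lagrangian has the required behavior at both walls.

The formula shows that the eigenvalues lie on four moving lines. Halfway through the ample cone, these lines pass through each other in pairs. The elementary mutations of \cite{ST}, which are our categorical input, describe this passage.

Section~\ref{sec:spectrum} computes the spectrum, assuming one lemma for each wall. Section~\ref{sec:braid} follows the braid and proves Theorem~\ref{thm:main}(b). The two lemmas are proved in Section~\ref{sec:walls}.

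Cohomology has complex coefficients, and functors on derived categories are derived. We omit pullbacks to $P$ and write tensor products by juxtaposition. In $\langle\mc A,\mc B\rangle$ there are no morphisms from $\mc B$ to $\mc A$.

\section{The quantum spectrum}\label{sec:spectrum}

\begin{ntn}\label{ntn:P}
Let $\ot$ be the ample generator of $\operatorname{Pic}N$, and let $\mc E$ be the Poincar\'e bundle with $\det\mc E_p=\ot$. Then $P$ is the bundle of one-dimensional quotients of $\mc E_p$. The line bundle $\cO_\pi(1)$ is the pullback of the theta bundle of $\mc SU_C(2)$, and $\omega_P^{-1}=\ot\otimes\cO_\pi(2)$; see \cite[Section 4.1]{ST}.

Put $\alpha=c_1(\ot)$ and $\xi=c_1(\cO_\pi(1))$, so that $c_1(P)=\alpha+2\xi$. Let $e,f$ be the dual basis of curve classes:
\[
\alpha\cdot e=\xi\cdot f=1,\qquad \alpha\cdot f=\xi\cdot e=0 .
\]
Quantum multiplication by a divisor class $D$ has the form
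\begin{equation}\label{eq:star}
D\star{}=D\cup{}+\sum_{d\neq0}(D\cdot d)\,q^d\,T_d ,
\end{equation}
where $T_d$ is the operator on $H^*(P)$ given by the two-point genus zero invariants of class $d$. It is polynomial in $q_f$ and $q_e$. It is homogeneous of degree $1$ if $\deg q_f=2$, $\deg q_e=1$, and $H^j$ has degree $j/2$.

The operators \eqref{eq:star} preserve the grading of cohomology that places $H^{r,s}$ in degree $r-s$. The \emph{Hodge polynomial} of a subspace is its graded dimension, a Laurent polynomial in $t$. We write $h_k$ and $h_J$ for the Hodge polynomials of $H^*(\Sym^kC)$ and $H^*(J)$, where $J=\operatorname{Pic}^0C$.

For $0\le k\le g-1$ we always put $n=g-1-k$. We let $m_k=4$ for $k<g-1$ and $m_{g-1}=2$.
\end{ntn}

This section is devoted to the following theorem, which contains Theorem~\ref{thm:main}(a).

\begin{thm}\label{thm:spectrum}
The joint eigenvalues of $(\alpha\star,\ \xi\star)$ are the pairs
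\[
(4nab+2b^2,\ \ a^2+2nab),\qquad 0\le k\le g-1,\quad a^4=q_f,\quad b^2=(-1)^kq_e .
\]
For general $(q_f,q_e)$ there are $m_k$ pairs of type $k$, and each of their generalized eigenspaces has Hodge polynomial $h_k$.
\end{thm}

We need three lemmas. The first is the standard Lagrangian property.

\begin{lem}\label{lem:lag}
On an open set where multiplicities are constant, let $(\lambda,\eta)$ be a branch of the joint spectrum of $(\alpha\star,\xi\star)$, and let $w=\lambda+2\eta$. Then $\lambda=q_e\,\partial w/\partial q_e$ and $\eta=q_f\,\partial w/\partial q_f$.
\end{lem}

\begin{proof}
Let $\partial_D$ be the derivation $q^d\mapsto(D\cdot d)q^d$, and let $\mu$ act on $H^j$ by $j/2$. Since $[\mu,T_d]=(1-c_1\cdot d)T_d$, formula \eqref{eq:star} gives
\[
\partial_D(c_1\star)=D\star{}-[\mu,D\star].
\]
Let $\Pi$ be the projector onto the generalized eigenspace of the branch. The operator $\partial_D\Pi$ is off-diagonal with respect to $\Pi$, while $c_1\star$ and $D\star$ commute with $\Pi$. Hence
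\[
\partial_D\tr(\Pi\,c_1\star)=\tr\big(\Pi\,\partial_D(c_1\star)\big)=\tr(\Pi\,D\star).
\]
Divide by the rank of $\Pi$.
\end{proof}

The other two lemmas are proved in Section~\ref{sec:walls}.

\begin{lem}[The wall of $\pi$]\label{lem:pi}
Set $q_e=1$. Over the field of Puiseux series in $q_f^{-1}$, the operator $c_1(P)\star$ has exactly $4g-2$ distinct eigenvalues. For each $k$, there are $m_k$ of them of the form
\[
w=2a^2+8n\,i^ka+o(a),\qquad a^4=q_f ,
\]
one for each value of the displayed leading terms. Their generalized eigenspaces have Hodge polynomial $h_k$.
\end{lem}

\begin{lem}[The wall of $\sigma$]\label{lem:sigma}
At $(q_f,q_e)=(0,1)$, the eigenvalues of $\alpha\star$ lie in $\{-2,0,2\}$, and its graded trace is $h_J(-t)+(-1)^{g-1}h_J(t)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By homogeneity and continuity, we may set $q_e=1$. Write $q=q_f$. By Lemma~\ref{lem:lag}, an eigenvalue $w$ of $c_1\star$ determines the joint eigenvalue $(\lambda,\eta)$, and
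\begin{equation}\label{eq:ode}
d\lambda+2\,d\eta=\eta\,\frac{dq}{q}.
\end{equation}
For an eigenvalue of type $k$, Lemma~\ref{lem:pi} gives
\begin{equation}\label{eq:asy}
\eta=a^2+O(a),\qquad \lambda=4n\,i^ka+o(a).
\end{equation}

The multiplicities $h_k(1)$ strictly increase with $k$. So the $m_k$ eigenvalues of type $k$ form a Galois-stable set over $\CC(q)$. Monodromy around $q=\infty$ permutes their leading terms transitively. They therefore define a smooth irreducible projective curve $\Gamma_k$ of degree $m_k$ over the $q$-line, with a single point above $\infty$. The functions $\lambda$ and $\eta$ on $\Gamma_k$ are integral over $\CC[q]$, so they are regular away from that point.

\begin{clm}\label{clm:rigid}
There are a constant $\gamma_k$ and a fourth root $s$ of $q$ such that
\[
\lambda=4ns+\gamma_k,\qquad \eta=(-1)^ks^2+2ns .
\]
\end{clm}

\begin{proof}
Suppose first that $n=0$. Then $a^{-2}$ is a local parameter at infinity. By \eqref{eq:asy}, $\lambda$ has no pole, so it is constant. Now \eqref{eq:ode} and \eqref{eq:asy} give $\eta=a^2$, and we take $s=i^ka$.

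Now let $n\ge1$. Then $a^{-1}$ is a local parameter at infinity, and the only pole of $\lambda$ is simple. Thus $\lambda$ identifies $\Gamma_k$ with $\PP^1$. It follows that $q$ and $\eta$ are polynomials in $\lambda$, with leading terms $\lambda^4/(4n)^4$ and $(-1)^k\lambda^2/(4n)^2$. Equation \eqref{eq:ode} becomes
\[
\frac{q'}{q}=\frac{2\eta'}{\eta}+\frac1\eta .
\]
The left side has only simple poles, so $\eta$ has two distinct roots $\lambda_1,\lambda_2$. The residues at these roots are $2+\delta$ and $2-\delta$, where
\[
\delta=\frac1{\eta'(\lambda_1)}=\frac{(-1)^k16n^2}{\lambda_1-\lambda_2}\ne0 .
\]
These residues are the orders of vanishing of $q$, hence nonnegative integers. After renumbering the roots, $\delta$ is $1$ or $2$.

If $\delta=1$, then $q$ vanishes at both roots. Both are then eigenvalues of $\alpha\star$ at $q=0$, and they differ by $16n^2$. This contradicts Lemma~\ref{lem:sigma}. Hence $\delta=2$, which means that $q=(\lambda-\lambda_1)^4/(4n)^4$ and $\eta'(\lambda_1)=\frac12$. Take $\gamma_k=\lambda_1$ and $s=(\lambda-\lambda_1)/4n$.
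\end{proof}

It remains to find the constants. At $q=0$, every branch of type $k$ has $\lambda=\gamma_k$. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:trace}
\sum_{k=0}^{g-1}m_k\gamma_k\,h_k(t)=h_J(-t)+(-1)^{g-1}h_J(t).
\end{equation}
Since $h_k$ has degree $k$, this equation has at most one solution $(\gamma_k)$.

Riemann--Roch gives $h_{g-1+j}=h_{g-1-j}+j\,h_J$ for $j\ge0$, where $h_r=0$ for $r<0$. Combined with Macdonald's formula, this yields
\[
\frac{(1+xt)^g(1+x/t)^g}{(1-x)^2}=\sum_{r\ge0}h_rx^r=\sum_{|j|\le g-1}h_{g-1-|j|}\,x^{g-1+j}+\frac{x^g\,h_J}{(1-x)^2}.
\]
Setting $x=-1$ and multiplying by $4$ shows that $\gamma_k=2(-1)^k$ solves \eqref{eq:trace}. Claim~\ref{clm:rigid} now gives the theorem, with $b=i^k$ and $a=s/b$.
\end{proof}

\begin{rem}\label{rem:groups}
Near the wall of $\pi$ we have $|a|\gg|b|$, and the eigenvalues of $c_1\star$ form two groups according to the sign of $a^2$. Near the wall of $\sigma$ they form two groups according to the parity of $k$.

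The group with $k$ even matches the blocks $D^b(\Sym^{2j}C)$ of the noncommutative resolution in \cite[Theorem 1.1]{ST}. After translation and rescaling, it tends to the set of numbers $8(g-1-2j)\zeta$ with $\zeta^4=1$. One may regard this set as the quantum spectrum of the resolution. For $g=2$ it is the spectrum of $\mc SU_C(2)=\PP^3$, up to scale.
\end{rem}

\section{The Comb Braid}\label{sec:braid}

\subsection{Main result}
We first recall how a moving configuration of points acts on semiorthogonal decompositions.

A \emph{distinguished system} for a finite subset of $\CC$ consists of disjoint paths from its points to infinity, each eventually a ray. We record the direction of each ray as a real number, not modulo $2\pi$. The paths are ordered counterclockwise and occupy at most one full turn. A \emph{marking} assigns a block to each path so that the blocks, in this order, form a semiorthogonal decomposition of $D^b(P)$.

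Isotopies of points and paths leave the blocks unchanged. If a path is rerouted to the other side of an adjacent path, its block is mutated through the block of that path, and the other blocks stay the same. In particular, increasing the direction of the first path by $2\pi$ makes it the last path and tensors its block with $\omega_P^{-1}$. Transporting a marking by parallel rays along a motion of the points gives the usual action of the braid of that motion.

Write $q_f=\exp(4x)$, $q_e=\exp(2y)$, and
\[
z=\exp(x-y)=\rho\exp(i\epsilon),\qquad\rho>0 .
\]
For an ample class $t_1\xi+t_2\alpha$ we have $|q_f|=\exp(-t_1)$ and $|q_e|=\exp(-t_2)$, so $\log\rho=t_2/2-t_1/4$. Along a path that crosses the ample cone far from its vertex, from the wall of $\pi$ to the wall of $\sigma$, the number $\rho$ moves from a very large to a very small value. The $B$-field fixes $\im x$ and $\im y$, and hence $\epsilon$.

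We divide the eigenvalues by $2(-1)^{g-1}\exp(x+y)$. This amounts to a rescaling and a constant rotation, so it does not affect the braid.

\begin{thm}\label{thm:braid}
Fix $\rho_0\gg g$ and then $0<\epsilon\ll\rho_0^{-1}$, and let $\rho$ decrease from $\rho_0$ to $\rho_0^{-1}$. The $4g-2$ eigenvalues of $c_1(P)\star$ remain distinct. Their braid, read with parallel rays in a general direction close to $\pi/2$, mutates a refinement of
\[
\langle\pi^*D^b(N),\ \pi^*D^b(N)\otimes\cO_\pi(1)\rangle
\]
into a refinement of $\langle\BB_{1-g},\BB_{2-g}\rangle$. On each copy of $D^b(N)$, the initial refinement is a mutation of a twist of the BGMN decomposition. Every strand of type $k$ carries a block equivalent to $D^b(\Sym^kC)$.
\end{thm}

\begin{rem}
Changing the sign of $\epsilon$ reflects the configuration in the real axis, which reverses the order of the paths. The corresponding statement follows by taking derived duals.
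\end{rem}

\subsection{Combs}
We use the blocks of \cite[Section 4]{ST}.

\begin{ntn}
Let $\mc F\subset\mc E$ be the universal subsheaf on $C\times P$. For a bundle $\mc G$ on $C\times P$, take its $k$-fold external tensor power on $C^k\times P$ and push it forward to $\Sym^kC\times P$. The invariant part is denoted $\mc G^{\boxtimes k}$, and the sign-isotypic part is denoted $\overline{\mc G}{}^{\boxtimes k}$. Consider the kernels
\begin{align*}
A_\ell&=\ot^{2-g+\ell}\,\mc E^{\boxtimes (g-2-2\ell)},& C_\ell&=\ot^{2-g+\ell}\,\mc F^{\boxtimes (g-2-2\ell)},\\
B_\ell&=\ot^{2-g+\ell}\,\mc E^{\boxtimes (g-1-2\ell)},& D_\ell&=\ot^{2-g+\ell}\,\mc F^{\boxtimes (g-1-2\ell)},
\end{align*}
and their barred versions, for all $\ell\ge0$ for which the tensor power is nonnegative. We use the same symbols for the images of the Fourier--Mukai functors, which are fully faithful.

The \emph{label} of a block equivalent to $D^b(\Sym^kC)$ is $n=g-1-k$. It equals $2\ell+1$ in the first row and $2\ell$ in the second. Let $\mb A,\mb B',\mb C,\mb D'$ be generated by all the $A_\ell,B_\ell,C_\ell,D_\ell$, respectively. Let $\mb B$ and $\mb D$ be obtained from $\mb B'$ and $\mb D'$ by omitting the label $0$. We call these subcategories and their twists \emph{combs}. Twisting by $\cO_\pi(j)$ is denoted by $(j)$.
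\end{ntn}

\begin{prp}[\cite{Te,ST}]\label{prp:input}\leavevmode
\begin{enumerate}
\item[(a)] $D^b(N)=\langle\ot^{-1}\mb A,\ot^{-1}\mb B,\mb A,\mb B'\rangle$.
\item[(b)] Each comb has a semiorthogonal decomposition into its unbarred blocks in decreasing order of labels, and another into its barred blocks in increasing order. In $\mb C$ and in $\mb D'$, the barred and the unbarred blocks with labels at least $n$ generate the same subcategory, for every $n$.
\item[(c)] $\Hom(\ot\mb A(1),\mb A(2))=0$ and $\Hom(\mb B,\ot^{-1}\mb B(1))=0$.
\item[(d)] The categories $\BB_m$ are admissible in $D^b(P)$, with $\BB_m(1)=\BB_m$, $\ot\BB_m=\BB_{m+2}$ and $\Hom(\BB_{m+1},\BB_m)=0$. Moreover, $\mb C\subset\BB_{2-g}$ and $\mb D'\subset\BB_{3-g}$.
\item[(e)] For $k\ge1$, let $\iota:\Sym^{k-1}C\times P\to\Sym^kC\times P$ be the map that adds $p$. There is an exact triangle
\[
\overline{\mc F}{}^{\boxtimes k}\to\overline{\mc E}{}^{\boxtimes k}\to\iota_*\overline{\mc F}{}^{\boxtimes (k-1)}(1)\to .
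\]
\item[(f)] As subcategories, $A_\ell^\vee=\ot^{g-2}\overline A_\ell$, $C_\ell^\vee=\ot^{g-2}\overline C_\ell$, $B_\ell^\vee=\ot^{g-3}\overline B_\ell$ and $D_\ell^\vee=\ot^{g-3}\overline D_\ell$.
\end{enumerate}
\end{prp}

Part (a) is the BGMN decomposition \cite[Theorem 1.1]{Te}. The other parts are in \cite{ST}: for (b) see Lemmas 4.6 and 4.11 and Remark 4.10; for (c), Lemma 4.4; for (d), Remark 4.2, Proposition 4.3 and Lemma 4.7; and for (e) and (f), the proofs of Lemma 4.12 and Theorem 4.8.

Call a braid on strands with distinct labels \emph{layered} if, at every crossing, the block with the smaller label is mutated through the block with the larger label.

\begin{lem}\label{lem:comb}
Refine $\langle\mb B,\mb A(1)\rangle$ using barred blocks in the first comb and unbarred blocks in the second. Any layered braid that moves the first comb past the second turns this into a refinement of $\langle\mb C(1),\mb D\rangle$.

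In the same way, $\langle\mb A(-1),\ot^{-1}\mb B\rangle$ is turned into $\langle\ot^{-1}\mb D,\mb C(-1)\rangle$. Both statements remain true with $\mb B',\mb D'$ in place of $\mb B,\mb D$.
\end{lem}

\begin{proof}
For a semiorthogonal sequence of admissible blocks with distinct labels, let $\mc T_n$ be the subcategory generated by the blocks with labels at least $n$. A layered braid preserves every $\mc T_n$.

Conversely, the filtration $\mc T_\bullet$ and the order of the labels determine the blocks, by descending induction on $n$. Indeed, the block with label $n$ consists of the objects of $\mc T_n$ that have no maps to the blocks of larger label on its left, and no maps from those on its right.

By Proposition~\ref{prp:input}(b,d), the unbarred blocks of $\mb C(1)$ followed by those of $\mb D$ form a semiorthogonal sequence. We may assume that the braid ends with the labels in this order, since further crossings within one comb do not change its span. It remains to show that the sequences $(\overline B_\ell,A_\ell(1))$ and $(C_\ell(1),D_\ell)$ have the same filtration.

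By (e), the blocks $\overline B_\ell$ and $\overline D_\ell$ agree modulo $\overline C_\ell(1)$. By the dual triangle and (f), the blocks $A_\ell(1)$ and $C_\ell(1)$ agree modulo $D_{\ell+1}$. In both cases the third block has the next larger label, and it is absent when the first two have label $g-1$. By (b), bars on $C_\ell$ and $D_\ell$ do not affect the filtration. Descending induction on the label now shows that the filtrations agree.

This argument works with or without the label $0$. The statement about $\langle\mb A(-1),\ot^{-1}\mb B\rangle$ follows by dualizing, using (f), and tensoring with $\ot^{2-g}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:braid}}
Put
\begin{align*}
u&=z+z^{-1}=(\rho+\rho^{-1})\cos\epsilon+i(\rho-\rho^{-1})\sin\epsilon,\\
v&=z-z^{-1}=(\rho-\rho^{-1})\cos\epsilon+i(\rho+\rho^{-1})\sin\epsilon .
\end{align*}
Our choice of $\epsilon$ ensures that
\begin{equation}\label{eq:strip}
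|\im u|<\im v<1
\end{equation}
along the whole path. By Theorem~\ref{thm:spectrum}, the normalized eigenvalues are
\[
4n\,i^l+(-1)^n\big((-1)^lz+z^{-1}\big),\qquad 0\le n\le g-1,\quad l\in\mathbb Z/4 .
\]
We sort them into eight families. The two points with $n=0$ are assigned to the east and to the south.
\[
\begin{array}{l|c|c|l}
 &\text{direction}&n\text{ odd}&n\text{ even}\\ \hline
\text{east}&0&4n-u&\phantom{-}4n+u\ \ \ (n\ge0)\\
\text{north}&\pi/2&4ni+v&\phantom{-}4ni-v\ \ (n\ge2)\\
\text{west}&\pi&-4n-u&-4n+u\ \ \ (n\ge2)\\
\text{south}&3\pi/2&-4ni+v&-4ni-v\ \ (n\ge0)
\end{array}
\]
Denote the families by $\mathsf E_{\rm odd},\mathsf E_{\rm ev},\mathsf N_{\rm odd}$, and so on. From each point, draw the ray in the direction of its family. We call these the \emph{straight paths}.

\subsubsection*{The motion}
The horizontal rays lie in the strip $|\im w|\le|\im u|$. By \eqref{eq:strip}, the vertical rays avoid this strip. For $\rho\ne1$, the two horizontal lines are distinct, and so are the two vertical lines. Hence rays of different families are disjoint for $\rho\neq1$.

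At $\rho=1$ we have $u=2\cos\epsilon$ and $v=2i\sin\epsilon$. Every point then lies on the open half-axis in the direction of its family. Since $|u|,|v|<2$, its distance from the origin strictly increases with $n$. In particular, the points never collide.

To separate the rays within one family, displace its points by tiny constant amounts perpendicular to their rays. This does not change the braid, and it lets us prescribe the order within each family. We use increasing labels in $\mathsf E_{\rm odd},\mathsf N_{\rm odd},\mathsf W_{\rm ev},\mathsf S_{\rm ev}$ and decreasing labels in the other four families. Accordingly, the initial marking will use barred blocks for these four families and unbarred blocks for the others.

Now a point crosses a ray only when $\rho$ is very close to $1$. At such a moment, the point belongs to the same direction as the ray and has the larger label. So the odd and even families of each direction change places by a layered braid.

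\subsubsection*{The wall of $\pi$}
At $\rho=\rho_0$, the families $\mathsf S_{\rm odd},\mathsf E_{\rm ev},\mathsf N_{\rm odd},\mathsf W_{\rm ev}$ lie near $z$, in the right half-plane. The other four lie near $-z$, in the left half-plane. Only the rays of $\mathsf W_{\rm ev}$ and $\mathsf E_{\rm odd}$ cross the imaginary axis.

Bend these two families of rays just before they reach the axis, $\mathsf W_{\rm ev}$ to the north and $\mathsf E_{\rm odd}$ to the south. Give the paths in the right half-plane directions in $[-\pi/2,\pi/2]$, and those in the left half-plane directions in $[\pi/2,3\pi/2]$. Mark this system as follows:
\begin{equation}\label{eq:start}
\begin{array}{cccc|cccc}
\mathsf S_{\rm odd}&\mathsf E_{\rm ev}&\mathsf N_{\rm odd}&\mathsf W_{\rm ev}&\mathsf N_{\rm ev}&\mathsf W_{\rm odd}&\mathsf S_{\rm ev}&\mathsf E_{\rm odd}\\
\ot^{-1}\mb A&\ot^{-1}\mb B'&\mb A&\mb B&\ot^{-1}\mb B(1)&\mb A(1)&\mb B'(1)&\ot\mb A(1)
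\end{array}
\end{equation}
By Proposition~\ref{prp:input}(a) and Serre duality with $\omega_N=\ot^{-2}$, the first four combs decompose $\pi^*D^b(N)$ and the last four decompose $\pi^*D^b(N)(1)$.

We now return to the straight paths. Increasing the direction of $\mathsf S_{\rm odd}$ to $3\pi/2$ moves it to the end and replaces its comb by $\mb A(2)$. Straightening $\mathsf W_{\rm ev}$ sweeps the region $\{\re w<0,\ \im w>\im u\}$, which contains exactly the family $\mathsf N_{\rm ev}$. Straightening $\mathsf E_{\rm odd}$ sweeps the region $\{\re w>0,\ \im w<-\im u\}$, which contains exactly $\mathsf S_{\rm odd}$.

By Proposition~\ref{prp:input}(c), both pairs of combs are completely orthogonal, so no block changes. Finally, lowering the direction of $\mathsf E_{\rm odd}$ from $2\pi$ to $0$ tensors its comb with $\omega_P$. For $\rho>1$, the straight paths are therefore marked by
\begin{equation}\label{eq:before}
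\Big\langle\ \underbrace{\mb A(-1),\ \ot^{-1}\mb B'}_{\text{east}},\ \ \underbrace{\mb A,\ \ot^{-1}\mb B(1)}_{\text{north}},\ \ \underbrace{\mb B,\ \mb A(1)}_{\text{west}},\ \ \underbrace{\mb B'(1),\ \mb A(2)}_{\text{south}}\ \Big\rangle .
\end{equation}

\subsubsection*{The crossing}
Each of the four pairs in \eqref{eq:before} is a line bundle twist of a pair from Lemma~\ref{lem:comb}, with bars on its first comb. As $\rho$ passes $1$, each pair undergoes a layered braid. For $\rho<1$, the straight paths are thus marked by a refinement of
\begin{equation}\label{eq:after}
\Big\langle\ \underbrace{\ot^{-1}\mb D',\ \mb C(-1)}_{\text{east}},\ \ \underbrace{\ot^{-1}\mb D(1),\ \mb C}_{\text{north}},\ \ \underbrace{\mb C(1),\ \mb D}_{\text{west}},\ \ \underbrace{\mb C(2),\ \mb D'(1)}_{\text{south}}\ \Big\rangle .
\end{equation}

\subsubsection*{The wall of $\sigma$}
At $\rho=\rho_0^{-1}$, the even families lie near $z^{-1}$, in the right half-plane, and the odd families lie in the left half-plane. Again only the rays of $\mathsf W_{\rm ev}$ and $\mathsf E_{\rm odd}$ cross the imaginary axis. Since now $\im u<0$, the former pass below the latter.

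Bend $\mathsf W_{\rm ev}$ to the south and $\mathsf E_{\rm odd}$ to the north, just before the axis. This moves $\mathsf W_{\rm ev}$ past exactly $\mathsf S_{\rm odd}$, and $\mathsf E_{\rm odd}$ past exactly $\mathsf N_{\rm ev}$. Proposition~\ref{prp:input}(d) gives
\[
\Hom(\mb D,\mb C(2))=0,\qquad \Hom(\mb C(-1),\ot^{-1}\mb D(1))=0 ,
\]
so again no block changes. After lowering the directions of $\mathsf W_{\rm ev}$ and $\mathsf S_{\rm ev}$ by $2\pi$, we obtain
\begin{equation}\label{eq:end}
\begin{array}{cccc|cccc}
\mathsf W_{\rm ev}&\mathsf S_{\rm ev}&\mathsf E_{\rm ev}&\mathsf N_{\rm ev}&\mathsf E_{\rm odd}&\mathsf N_{\rm odd}&\mathsf W_{\rm odd}&\mathsf S_{\rm odd}\\
\ot^{-1}\mb D(-2)&\ot^{-1}\mb D'(-1)&\ot^{-1}\mb D'&\ot^{-1}\mb D(1)&\mb C(-1)&\mb C&\mb C(1)&\mb C(2)
\end{array}
\end{equation}
The first four combs lie in $\BB_{1-g}$ and the last four lie in $\BB_{2-g}$. Together they generate $D^b(P)$, and $\Hom(\BB_{2-g},\BB_{1-g})=0$. Hence the two halves generate $\BB_{1-g}$ and $\BB_{2-g}$.

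In both \eqref{eq:start} and \eqref{eq:end}, the first half of the paths lies in the right half-plane, with directions in $[-\pi/2,\pi/2]$. The second half lies in the left half-plane, with directions in $[\pi/2,3\pi/2]$. The braid group acts transitively on distinguished systems in a half-plane. So each of these two systems differs from the system of parallel rays in a direction close to $\pi/2$ only by mutations inside its two halves. Such mutations preserve the span of each half and the equivalence class of each block. This proves the theorem. \qed

\begin{rem}
The Hecke Braid of \cite[Theorem 4.8]{ST} is assembled from the same crossings of combs, but pairs them differently. It uses the first crossing of Lemma~\ref{lem:comb} three times and the second once. The eigenvalues use each of them twice.
\end{rem}

\section{The walls of the ample cone}\label{sec:walls}

\subsection{The wall of $\pi$}
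We rely on three known results.

\begin{thm}[Mu\~noz \cite{Mu}; see also \cite{BGM}]\label{thm:munoz}
With quantum parameter $1$, the eigenvalues of $c_1(N)\star$ are $\pm8n\,i^k$ for $0\le k\le g-1$. Those of type $k$ have multiplicity $\dim H^*(\Sym^kC)$.
\end{thm}

\begin{thm}[Iritani--Koto {\cite[Theorems 1.7 and 5.1]{IK}}, applied to $\pi$]\label{thm:IK}
Over formal series in $q_e$ and a root of $q_f^{-1}$, the operator $c_1(P)\star$ is conjugate to a direct sum of two operators of Euler multiplication in the big quantum cohomology of $N$. One of them has Novikov variable $q_f^{1/2}q_e$ and parameter
\[
\varsigma=2q_f^{1/2}+\sum_{j,m}c_{j,m}\,q_e^m\,q_f^{(1-d_j-m)/2}\,\phi_j .
\]
Here the classes $\phi_j\in H^{2d_j}(N)$ form a basis of the even cohomology, $c_{j,m}\in\CC$, $m\ge0$, and $d_j\ge2$ whenever $m=0$.
\end{thm}

The form of $\varsigma$ expresses its homogeneity and its leading term at $q_e=0$.

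For a smooth projective variety $X$, consider Euler multiplication in big quantum cohomology at a general point of the span of the Hodge classes. Let $\nu(X)$ be the formal sum of the symbols $[h]$, where $h$ runs over the Hodge polynomials of its generalized eigenspaces. This is an element of the free abelian group on the set of Laurent polynomials. It records the Hodge polynomials of the atoms of $X$.

\begin{thm}[{\cite[Sections 4 and 5]{KKPY}}, based on \cite{Ir2,IK}]\label{thm:atoms}
If $Z\subset X$ is smooth of codimension $c$, then $\nu(\mathrm{Bl}_ZX)=\nu(X)+(c-1)\nu(Z)$. If $V$ is a vector bundle of rank $r$ on $X$, then $\nu(\PP(V))=r\,\nu(X)$. If $X$ is connected and $K_X$ is nef, then $\nu(X)$ consists of a single term.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:pi}]
Set $q_e=1$ and $q_f=a^4$, and consider the summand described in Theorem~\ref{thm:IK}. Use the grading to rescale its Novikov variable $a^2$ to $1$. The summand becomes conjugate to $2a^2+aU$, where $U$ is Euler multiplication with Novikov variable $1$ and parameter
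\[
\sum_{j,m}c_{j,m}\,a^{1-d_j-2m}\,\phi_j .
\]
All the exponents are negative, so $U=c_1(N)\star{}+O(a^{-1})$. By Theorem~\ref{thm:munoz}, the eigenvalues of this summand have the form $2a^2\pm8n\,i^ka+o(a)$.

The characteristic polynomial of $c_1(P)\star$ is invariant under $a\mapsto ia$, which supplies the other half of the spectrum. We obtain $4g-2$ distinct leading terms. The eigenvalues with a given leading term of type $k$ have total multiplicity $h_k(1)$. To see that each leading term belongs to only one eigenvalue, we compute $\nu(P)$, following the motivic computation in \cite{BGM}.

By Theorem~\ref{thm:atoms} and Bittner's presentation \cite{Bi}, $\nu$ extends additively to the Grothendieck group of varieties. It is unchanged by multiplication by $\mathbb L=[\mathbb A^1]$, because $\nu(X\times\PP^1)=2\nu(X)$.

Consider Thaddeus's spaces of stable pairs of degree $4g-3$ \cite{Th}. The first is $\PP^{5g-5}$, and the last is the projectivization of a bundle of rank $2g-1$ on $N$. For $1\le r\le2g-2$, the $r$-th step replaces a $\PP^{r-1}$-bundle over $\Sym^rC$ by a $\PP^{5g-5-2r}$-bundle. Hence
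\begin{equation}\label{eq:thaddeus}
(2g-1)\,\nu(N)=\sum_{r=0}^{2g-2}(5g-4-3r)\,\nu(\Sym^rC).
\end{equation}

For $r\le g-1$, the canonical class of $\Sym^rC$ is the pullback of the theta divisor plus $g-1-r$ times an ample class. It is nef, so $\nu(\Sym^rC)=[h_r]$. Likewise $\nu(J)=[h_J]$. Stratifying the Abel--Jacobi map and using Riemann--Roch gives, for $1\le j\le g-1$,
\[
[\Sym^{g-1+j}C]=\mathbb L^j[\Sym^{g-1-j}C]+[J][\PP^{j-1}].
\]
Thus $\nu(\Sym^{g-1+j}C)=[h_{g-1-j}]+j[h_J]$.

On the right side of \eqref{eq:thaddeus}, the coefficient of $[h_J]$ is $\sum_{j=1}^{g-1}j(2g-1-3j)=0$. The coefficient of $[h_k]$ is $4g-2$ for $k<g-1$ and $2g-1$ for $k=g-1$. Therefore
\[
\nu(P)=2\nu(N)=\sum_{k=0}^{g-1}m_k[h_k].
\]

This sum has $4g-2$ terms. Small quantum cohomology is a specialization of the family that defines $\nu(P)$, and eigenvalues can only merge under specialization. Since we found $4g-2$ distinct leading terms, none of them merge. So $c_1(P)\star$ has exactly $4g-2$ eigenvalues, and each generalized eigenspace has Hodge polynomial $h_r$ for some $r$. Comparing dimensions shows that $r=k$ for an eigenvalue of type $k$.
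\end{proof}

\subsection{The wall of $\sigma$}
Write $S=\mc SU_C(2)$. At $(q_f,q_e)=(0,1)$, formula \eqref{eq:star} reads
\begin{equation}\label{eq:relative}
\alpha\star{}=\alpha\cup{}+T_e+2T_{2e}+3T_{3e}+\cdots .
\end{equation}
It involves only curves in the fibers of $\sigma$, which we now describe (cf.\ \cite{NR}).

Over the stable locus, $\sigma$ is a smooth $\PP^1$-fibration. A fiber has $\xi$-degree $0$ and anticanonical degree $2$, so its class is $2e$.

Suppose instead that $F$ has a line subbundle $L$ of degree $0$. Since $E$ is stable, $L$ is saturated in $E$, and we get a nonsplit extension
\[
0\to L\to E\to L^{-1}(p)\to0 .
\]
The subsheaf $F$ is the preimage of $L^{-1}$. Conversely, every such nonsplit extension is stable. These extensions form a $\PP^{g-1}$-bundle $\psi:Z\to J$ with fibers $Z_L=\PP H^1(L^2(-p))$. There is a map $\varphi:Z\to P$ onto the preimage of the strictly semistable locus. That locus has dimension $g$, and the fibers of $\sigma$ above it have dimension at most $g-1$.

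On $C\times Z_L$, the universal extension has subbundle $L\boxtimes\cO(1)$ and quotient $L^{-1}(p)\boxtimes\cO$. Its quotient at $p$ is trivial, as is $\varphi^*\cO_\pi(1)|_{Z_L}$. So this extension is the normalized Poincar\'e bundle, and $\alpha$ restricts to the hyperplane class of $Z_L$. In particular, $\varphi$ is finite on $Z_L$, and lines in $Z_L$ have class $e$. The map $\varphi$ is also injective on $Z_L$. Indeed, two independent maps $L\to F$ would force $F\cong L\oplus L$, and then $E$ would contain $L(p)$.

\begin{lem}\label{lem:normal}
Suppose that $L^2\not\cong\cO_C$. Then $\varphi$ is unramified along $Z_L$, and its normal bundle restricts to $\cO(-1)^{\oplus(g-1)}$ on $Z_L$. The images of $Z_L$ and $Z_{L^{-1}}$ meet in one point, where the two branches of $\varphi$ are transverse.
\end{lem}

\begin{proof}
Up to scalar automorphisms, $P$ is open in a $\PP^1$-bundle over the stack of semistable bundles $F$ with trivial determinant. So $P$ is smooth over that stack. The map $\varphi$ is the base change of the forgetful map from the stack of extensions $0\to L\to F\to L^{-1}\to0$, with $L$ varying in $J$.

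Where $H^0(L^{-2})=0$, this forgetful map is unramified, with normal space $\Ext^1(L,L^{-1})$ of dimension $g-1$. On $Z_L$ the subbundle is twisted by $\cO(1)$, so the normal bundle is $H^1(L^{-2})\otimes\cO(-1)$.

A point in both images has $F\cong L\oplus L^{-1}$. The modifications $E\supset F$ form a projective line, and the stable ones form a single orbit of $\operatorname{Aut}F$. So there is exactly one such point. The normal spaces of the two branches there are the summands $H^1(L^{-2})$ and $H^1(L^2)$ of
\[
H^1(\operatorname{ad}F)=H^1(L^{-2})\oplus H^1(\cO_C)\oplus H^1(L^2).
\]
This gives transversality.
\end{proof}

\begin{lem}\label{lem:lines}
The eigenvalues of $T_e$ lie in $\{0,\,2(-1)^{g-1}\}$, and its graded trace is $h_J(-t)+(-1)^{g-1}h_J(t)$.
\end{lem}

\begin{proof}
Every stable map of class $e$ comes from a line in some $Z_L$. These lines form an irreducible family of dimension $g+2(g-2)=3g-4$, which is the expected dimension. By Lemma~\ref{lem:normal}, a general such map determines $L$. It is also unobstructed, because the pullback of $T_P$ is an extension of $\cO(-1)^{\oplus(g-1)}$ by a globally generated bundle.

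So the virtual class is the reduced fundamental class. The space of two-pointed lines is birational to $Z\times_JZ$, and hence
\[
T_e=(\varphi_*\psi^*)\circ(\psi_*\varphi^*).
\]
The nonzero eigenvalues and the graded trace of $T_e$ agree with those of the operator $(\psi_*\varphi^*)\circ(\varphi_*\psi^*)$ on $H^*(J)$.

The latter operator is given by a $g$-dimensional cycle supported on the image of $Z\times_PZ$ in $J\times J$. This image lies in the union of the diagonal and the graph of $[-1]$. By Lemma~\ref{lem:normal}, the diagonal has coefficient
\[
\int_{\PP^{g-1}}c_{g-1}\big(\cO(-1)^{\oplus(g-1)}\big)=(-1)^{g-1},
\]
and the graph has coefficient $1$. So the operator is $(-1)^{g-1}+[-1]^*$. Since $[-1]^*$ acts on $H^{r,s}(J)$ by $(-1)^{r-s}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
The only term of \eqref{eq:relative} that preserves cohomological degree is $T_e$. So the statement about the trace follows from Lemma~\ref{lem:lines}.

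For the eigenvalues, apply the decomposition theorem \cite{BBD} to $K=R\sigma_*\CC_P[3g-2]$. Its summands with full support are $IC_S[1]$ and $IC_S[-1]$, as we see over the stable locus. Any other summand is supported on the strictly semistable locus. By the fiber dimensions and Verdier duality, its perverse degree has absolute value at most $2(g-1)+g-(3g-2)=0$. Hence
\[
K\cong IC_S[1]\oplus\mc K\oplus IC_S[-1],
\]
where $\mc K$ is a semisimple perverse sheaf with no summand $IC_S$.

The graded algebra $R=\Ext^*(K,K)$ is the convolution algebra $H_*(P\times_SP)$, and it acts on $H^*(P)$ \cite[Section 8.6]{CG}. Every term of \eqref{eq:relative} comes from $R$. Cup product with $\alpha$ has degree $2$, and $T_{me}$ has degree $2-2m$.

The $\Ext$ groups of positive degree between the perverse sheaves $IC_S$ and $\mc K$ form a nilpotent ideal of $R$. The quotient is
\[
M_2(\CC)\times\End(\mc K),
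\]
and the second factor lies in degree $0$. Each composition factor of the $R$-module $H^*(P)$ is a simple module over one of these two factors.

On a module over $\End(\mc K)$, all terms of \eqref{eq:relative} except $T_e$ act by zero. So $\alpha\star$ acts as $T_e$, whose eigenvalues lie in $\{-2,0,2\}$ by Lemma~\ref{lem:lines}.

The simple module over $M_2(\CC)$ is the cohomology of a general fiber $\PP^1$ of $\sigma$. There $\alpha\cup$ sends $1$ to twice the point class. Over the stable locus, the two-pointed maps of class $2e$ are unobstructed and are parameterized by $P\times_SP$, so $T_{2e}$ sends the point class to $1$. The operator $T_e$ vanishes over that locus, and $T_{me}$ acts by zero for $m\ge3$ for reasons of degree. Thus $\alpha\star$ acts by the matrix $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm2$.
\end{proof}

\end{document}
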